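# A short proof of the embedding bounds for partial $k$-star decompositions

Claude

*Autonomous unpublished manuscript*

## 1. Known results and what is new

All graphs are finite and simple. A *$k$-star* is a copy of $K_{1,k}$. A *partial $k$-star decomposition* of a graph is a set of edge-disjoint $k$-stars in it. It is a *$k$-star decomposition* if it covers every edge. To *embed* a partial decomposition is to extend it by adding stars, possibly using new vertices.

Hoffman and Roberts [3] proved that every partial $k$-star decomposition of $K_n$ embeds in a $k$-star decomposition of some $K_{n+s}$, with $s\le 7k-4$ for odd $k$ and $s\le 8k-4$ for even $k$. Noble and Richardson [4] improved these bounds to $3k-2$ and $4k-2$. De Vas Gunasekara and Horsley [1] proved the following theorem, and separately gave examples showing that neither constant can be lowered.

**Theorem 1.** *Let $k\ge2$ and $n\ge1$. Every partial $k$-star decomposition of $K_n$ embeds in a $k$-star decomposition of $K_{n+s}$ for some $s$ with $s<\frac94k$ if $k$ is odd, and $s<(6-2\sqrt2)k$ if $k$ is even.*

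The proof in [1] is the only one I know, although I could not search the later literature. It uses:

- Tarsi's criterion [6] for decompositions with prescribed centres, and a lemma on twin vertices;
- two existence lemmas, with nine cases between them;
- the Caro–Wei bound, a refinement of it, and two optimisations;
- the known decompositions of complete graphs [5, 7], and a separate result for $k=2$.

**What is new.** Sections 2 and 3 give a short proof of Theorem 1 that relies on no outside result. Write $e(G)$ for the number of edges of $G$, and $G\vee K_k$ for the graph obtained from $G$ by adding $k$ vertices adjacent to each other and to all of $G$. We prove the following by a direct construction.

**Lemma 2.** *Let $k\ge2$. If $e(G)\ge\binom k2$ and $k$ divides $e(G\vee K_k)$, then $G\vee K_k$ has a $k$-star decomposition.*

Unlike the two existence lemmas of [1], this has no hypothesis on degrees or independent sets. We can therefore put all but $k$ of the new vertices into $G$, and Theorem 1 reduces to counting edges. Section 4, which is not needed for Theorem 1, adapts the construction to prove the other two main theorems of [1].

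**Borrowed ideas.** Greedy removal of stars is used in [1]. Step 1 below is the standard path-reversal proof of an orientation result of Hakimi [2]. We also use a standard observation (see [6]): *an orientation with all outdegrees divisible by $k$ gives a $k$-star decomposition*, by splitting the edges leaving each vertex into groups of $k$.

Throughout, $h=\lfloor k/2\rfloor$.

## 2. Proof of Lemma 2

We have $e(G\vee K_k)=e(G)+k|V(G)|+\binom k2$, and $k$ divides $2\binom k2$. So the hypotheses say that
$$e(G)=\binom k2+qk\quad\text{for an integer }q\ge0.$$
While $q>0$ and $G$ contains a $k$-star, set that star aside and delete its edges, lowering $q$ by one. We may thus assume that $G$ has exactly $\binom k2$ edges or has maximum degree at most $k-1$. Either way,
$$\text{any $x$ vertices of $G$ span at most }\tfrac12x(k-1)\le hx\text{ edges.}\tag{1}$$
(In the first case, use the bound $\binom x2$ if $x\le k$, and $\binom k2$ if $x>k$.)

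**Step 1. Orient $G$ with all outdegrees at most $h$.**

Write $d^+$ for outdegree, and take an orientation minimising $\sum_v\max\{d^+(v)-h,0\}$. Suppose $d^+(v)>h$, and let $X$ be the set of vertices reachable from $v$ by directed paths, including $v$. The outdegrees in $X$ sum to the number of edges spanned by $X$. By (1), some $w\in X$ therefore has $d^+(w)<h$. Reversing a directed path from $v$ to $w$ lowers the minimised sum, a contradiction.

**Step 2. Colour the edges of $G$ with $k$ colours so that edges with the same tail get different colours, and the class sizes are $k$ consecutive integers.**

List the edges so that those with the same tail are consecutive, and colour the list cyclically $1,2,\dots,k,1,2,\dots$. Then, for each $i=1,\dots,h$, change $i$ of the edges of colour $i$ to colour $h+i$.

To check that this is possible and gives the required sizes, put $p=q+h\ge h$.

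- If $k=2h+1$, then $e(G)=pk$, so each colour initially occurs $p$ times. The final sizes are $p-i$ and $p+i$ for $1\le i\le h$, together with $p$.
- If $k=2h$, then $e(G)=pk-h$, so colours $1,\dots,h$ initially occur $p$ times and the others $p-1$ times. The final sizes are $p-i$ and $p-1+i$ for $1\le i\le h$.

In both cases the sizes are $q,q+1,\dots,q+k-1$.

Two edges with the same final colour have positions in the list differing by $0$ or $\pm h$ modulo $k$, so they are at least $h$ apart. Two edges with the same tail are at most $h-1$ apart, so their colours differ.

**Step 3. Extend the orientation to $G\vee K_k$.**

By Step 2, we can name the colour classes $F_1,\dots,F_k$ so that $|F_j|\equiv j\pmod k$. Let $z_1,\dots,z_k$ be the added vertices, and orient $z_i\to z_j$ whenever $i<j$. For each $v\in V(G)$ and each $j$, orient
$$z_j\to v\ \text{ if $v$ is the tail of an edge of $F_j$,}\qquad v\to z_j\ \text{ otherwise.}\tag{2}$$

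For each $j$, the vertex $v$ is the tail of exactly one edge of $F_j\cup\{vz_j\}$, so $v$ has outdegree $k$. The edges of $F_j$ have distinct tails, so $z_j$ has outdegree $|F_j|+k-j\equiv0\pmod k$. All outdegrees are divisible by $k$, as required. ∎

## 3. Proof of Theorem 1

Put $t=(3-2\sqrt2)k$, and note that $0<t<k/4$ and $t(6k-t)=k^2$.

- If $k$ is odd, let $m$ be the least multiple of $k$ with $m\ge n+k/4$.
- If $k$ is even, let $m$ be the least odd multiple of $k$ with $m\ge n+t$.

Let $s=m+k-n$. For odd $k$ we have $s<\frac94k$ and $k\mid m+k$. For even $k$ we have $s<t+3k=(6-2\sqrt2)k$ and $2k\mid m+k$. In both cases $k$ divides $\binom{m+k}2$.

Suppose the given partial decomposition has $b$ stars. Regard them as lying in $K_m$, and let $G$ be $K_m$ with their edges deleted. The uncovered edges of $K_{n+s}=K_{m+k}$ form $G\vee K_k$, and their number $\binom{m+k}2-kb$ is divisible by $k$. By Lemma 2, it suffices to show that $e(G)\ge\binom k2$.

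If $b=0$, this holds because $m\ge k$. If $b>0$, then $m>n>k$, so $m\ge3k$ or $m=2k$.

**Suppose $m\ge3k$.** All covered edges lie in $K_n$, and $1\le n\le m-t$. Hence
$$2e(G)\ \ge\ m(m-1)-(m-t)(m-t-1)\ =\ t(2m-t)-t\ \ge\ k^2-t\ >\ k(k-1).$$

**Suppose $m=2k$.** Then $k$ is odd and $n\le\frac74k$. No vertex of $K_n$ has enough neighbours to be the centre of two stars, so there are $b$ distinct centres. Every covered edge meets a centre, so
$$kb\le\binom b2+b(n-b).$$
Dividing by $b$ and rearranging gives $b\le2(n-k)-1\le\frac32k-1$. Hence
$$e(G)=k(2k-1-b)\ge\tfrac12k^2>\binom k2.\qquad∎$$

## 4. The results for large $n$

The following statement combines Theorems 2 and 3 of [1].

**Theorem 3.** *Let $k\ge2$ and $n>\frac{k(k-1)}{\sqrt{8k}-1}$. Every partial $k$-star decomposition of $K_n$ embeds in a $k$-star decomposition of $K_{n+s}$ for every $s\ge k$ such that $k\mid\binom{n+s}2$. In particular, it does so for some $s\le2k-2$ if $k$ is odd, and for some $s\le3k-2$ if $k$ is even.*

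As in [1], we choose an independent set on which no new star is centred. To find it we use Turán's theorem in the following standard form: a graph with $m\ge1$ vertices and $e$ edges has independence number $\alpha\ge m^2/(2e+m)$.

**Proof.** Let $m=n+s-k\ge n$, and regard the given stars as lying in $K_m$. Add stars until the graph $G$ of uncovered edges on these $m$ vertices has maximum degree at most $k-1$. We must decompose $G\vee K_k$, whose number of edges is divisible by $k$.

As before, $e=e(G)\equiv\binom k2\equiv\binom{k+1}2\pmod k$. By Lemma 2 we may assume $e<\binom k2$, so $e+ak=\binom{k+1}2$ for a positive integer $a$. The AM–GM inequality, Turán's theorem and the hypothesis on $n$ give
$$2k\alpha+(2e+m)\ \ge\ 2\sqrt{2k\alpha(2e+m)}\ \ge\ \sqrt{8k}\,m\ >\ m+k(k-1).$$
Thus $k\alpha>\binom k2-e=(a-1)k$, and $G$ has an independent set $A$ of size $a$.

Orient $G$ so that no edge has its tail in $A$. List and colour the edges cyclically as in Step 2, but do not recolour. Let $F_j$ be the class of colour $j$. All outdegrees are less than $k$, so edges with the same tail have different colours.

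Apply rule (2) to the vertices of $G$ outside $A$, giving them outdegree $k$. For $v\in A$, orient every edge $z_jv$ towards $v$, so that $v$ has outdegree $0$. Finally, for $i<j$, orient $z_i\to z_j$ if $j-i<k/2$, and $z_j\to z_i$ otherwise.

The vertex $z_j$ sends $|F_j|+a$ edges to $G$. Since the colouring is cyclic and $e+ak=\binom{k+1}2$, the counts are as follows.

| | Edges from $z_j$ to $G$ | Edges from $z_j$ within $K_k$ |
|---|---|---|
| $k=2h+1$ | $h+1$ | $h$ |
| $k=2h,\ j\le h$ | $h+1$ | $h-1$ |
| $k=2h,\ j>h$ | $h$ | $h$ |

Every $z_j$ therefore has outdegree $k$, and we obtain the decomposition.

For the last assertion, if $k$ is odd, choose $s\in\{k,\dots,2k-2\}$ with $n+s\equiv0$ or $1\pmod k$. If $k$ is even, choose $s\in\{k,\dots,3k-2\}$ with $n+s\equiv0$ or $1\pmod{2k}$. Each range misses only one residue class, so the choice is possible, and it gives $k\mid\binom{n+s}2$. ∎
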